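# Gaussian equilibrium for the wave equation without mixing rates and without non-trapping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the wave equation in $\mathbb R^n$ with random initial data of finite mean energy density and translation-invariant covariance. Known theorems on convergence to a Gaussian equilibrium assume a rate of mixing and a compactly supported non-trapping perturbation of the Laplacian. We remove the rate and obtain convergence in the local energy space itself. For stationary data we replace mixing by tail triviality. We also prove convergence for short-range coefficients with arbitrary trapping, in every dimension $n\ge2$. In that case there is a loss of regularity, which is sharp for tail-trivial data. Finally, we show that our uniform integrability hypothesis, which is missing from the original theorem of Dudnikova, Komech, Ratanov and Suhov, cannot be omitted.

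## 1. Introduction and results

### 1.1. Setting

Let $n\ge2$ and consider
$$\ddot u+Lu=0,\qquad L=-\operatorname{div}(a(x)\nabla)+a_0(x),\qquad (u,\dot u)|_{t=0}=Y_0=(u_0,v_0).$$
The coefficients are real and smooth, $a$ is symmetric and uniformly positive definite, and $a_0\ge0$. Write $\langle x\rangle=(1+|x|^2)^{1/2}$. We use two classes of operators.

- **(SR)** For some $\eta>0$ and all $\beta$, $\ |\partial^\beta(a-I)|+|\partial^\beta a_0|\le C_\beta\langle x\rangle^{-1-\eta-|\beta|}$. Nothing is assumed about the rays.
- **(NT)** $a-I$ and $a_0$ have compact support, and every ray of the Hamiltonian $k\cdot a(x)k$ with $k\neq0$ goes to infinity.

Put $\mathcal H^s=H^{1+s}_{\rm loc}\oplus H^s_{\rm loc}$ and $\mathcal H=\mathcal H^0$. The seminorms of $\mathcal H$ are
$$\|(u,v)\|_R^2=\int_{B_R}(u^2+|\nabla u|^2+v^2)\,dx,\qquad B_R=\{|x|<R\}.$$
Let $\mathcal D=C_c^\infty(\mathbb R^n;\mathbb R^2)$. Let $U(t)$ be the solution group, and $U_0(t)$ the group for $L=-\Delta$. The law of $Y(t)=U(t)Y_0$ is $\mu_t$. Convergence of measures means weak convergence as $t\to+\infty$.

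We always assume:

**(S)** $Y_0$ is a centred random element of $\mathcal H$, $E\|Y_0\|_R^2<\infty$ for all $R$, and the covariance of $Y_0$ is translation invariant.

With $\hat f(k)=\int e^{-ik\cdot x}f\,dx$, Bochner's theorem gives a nonnegative matrix measure $\sigma=(\sigma^{ij})_{i,j=0,1}$ such that
$$E\langle Y_0,f\rangle^2=(2\pi)^{-n}\int\hat f^*\,d\sigma\,\hat f,\qquad \int\big(\langle k\rangle^2d\sigma^{00}+d\sigma^{11}\big)<\infty. \tag{1}$$

For open $A$, let $\mathcal F(A)$ be generated by the variables $\langle Y_0,\Psi\rangle$ with $\Psi\in\mathcal D$ supported in $A$. Rosenblatt's coefficient $\alpha(r)$ is the supremum of $|P(F\cap F')-P(F)P(F')|$ over $F\in\mathcal F(A)$, $F'\in\mathcal F(A')$ and open sets with $\operatorname{dist}(A,A')\ge r$. The Ibragimov–Linnik coefficient $\varphi(r)\ge\alpha(r)$ is obtained by dividing by $P(F')$ inside the supremum.

### 1.2. Previous results

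Dudnikova, Komech, Ratanov and Suhov [9, Theorem A] state the following. If $n\ge3$ is odd, (NT) and (S) hold, and
$$\int_0^\infty r^{n-2}\varphi^{1/2}(r)\,dr<\infty,$$
then $\mu_t$ converges to a Gaussian measure in $\mathcal H^{-\varepsilon}$ for every $\varepsilon>0$. They also give a variant with $2+\delta$ moments and a rate for $\alpha$.

Komech, Kopylova and Mauser [13] treat even dimensions: $n\ge2$ for constant coefficients and $n\ge4$ for variable coefficients. Dudnikova, Komech and Spohn [10] and Dudnikova [7, 8] treat nonequilibrium problems, such as data with different covariances in different half-spaces. Such data are not considered here. To my knowledge, all these results assume a rate of mixing and, for variable coefficients, condition (NT).

On the probabilistic side, central limit theorems without rates are known in two settings.

- Bradley [3] and Bradley and Tone [5] work under conditions on maximal correlation.
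- Peligrad and Wu [16], Cohen and Conze [6], Peligrad and Zhang [17] and Björklund [2] treat Fourier transforms of stationary fields at almost every fixed frequency, under qualitative hypotheses.

### 1.3. New results

We use either of the following two hypotheses. Neither involves a rate or a moment above the second.

**(M)** $\alpha(r)\to0$ as $r\to\infty$, and the variables $\int_{x+[0,1]^n}|Y_0|^2$, $x\in\mathbb R^n$, are uniformly integrable.

**(K)** $Y_0(x)=\zeta\circ\tau_x$, where $\zeta\in L^2(\Omega;\mathbb R^2)$ and $\tau$ is a measurable probability-preserving action of $\mathbb R^n$. There are $\sigma$-algebras $\mathcal G(A)$, increasing in the open set $A$, such that:

- $F\circ\tau_x$ is $\mathcal G(A+x)$-measurable whenever $F$ is $\mathcal G(A)$-measurable;
- the $\mathcal G(B_R)$ generate all events modulo null sets;
- $\bigcap_R\mathcal G(\{|x|>R\})$ is trivial.

The uniform integrability in (M) is automatic if $\mu_0$ is translation invariant, or if the moments of order $2+\delta$ are bounded.

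Condition (K) holds for every translation-invariant law satisfying (S) with trivial tail: take $\mathcal G=\mathcal F$. It also holds for every stationary functional of white noise or of a marked Poisson process satisfying (S). It therefore allows arbitrarily slow decay of correlations.

**Proposition 1.** *Under (M) or (K), $\sigma$ has a density $q(k)$. Under (M), if $p\ge0$ is an integer and $\int\langle k\rangle^{2p}(\langle k\rangle^2q^{00}+q^{11})\,dk<\infty$, then*
$$\langle k\rangle^2q^{00}(k)+q^{11}(k)\le C\langle k\rangle^{-2p}. \tag{B$_p$}$$

In particular, (M) implies (B$_0$). For $n\ge3$ it therefore implies the infrared condition
$$\int_{|k|<1}|k|^{-2}q^{11}(k)\,dk<\infty. \tag{IR}$$

**Theorem 1 (convergence in the energy space).** *Assume (IR), and either (M) or (K). Suppose that $L=-\Delta$ and $n\ge2$, or that $L$ satisfies (NT) and $n\ge3$. Then $\mu_t$ converges in $\mathcal H$ to a centred Gaussian measure.*

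For the next theorem put $\Lambda=L^{1/2}$, $\Lambda_0=(-\Delta)^{1/2}$, and
$$W=\operatorname*{s-lim}_{t\to+\infty}e^{-it\Lambda_0}e^{it\Lambda},\qquad b(k)=(i|k|,1)^T,\qquad \nu=b^*qb.$$
We call the case $n=2$, $a_0\equiv0$ *exceptional*.

**Theorem 2 (arbitrary trapping).** *Let $n\ge2$ and let $L$ satisfy (SR). Assume (B$_p$) for some real $p\ge0$, and either (M) or (K). Outside the exceptional case, $\mu_t$ converges in $\mathcal H^s$ for every $s<p-n/2$. The limit is the centred Gaussian measure $\mu_\infty$ given by*
$$\int\langle Y,\Psi\rangle^2d\mu_\infty=\frac1{2(2\pi)^n}\int\nu\,|\widehat{Wh}|^2dk,\qquad h=\psi^1-i\Lambda^{-1}\psi^0, \tag{2}$$
*for $\Psi=(\psi^0,\psi^1)\in\mathcal D$.*

*In the exceptional case, fix $\theta\in C_c^\infty$ with $\int\theta=1$. The same conclusion holds for the law of $(u-\langle u,\theta\rangle,\dot u)$, with $\psi^0-\theta\int\psi^0$ in place of $\psi^0$ in the definition of $h$.*

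The limits are invariant under the dynamics (modulo constants in the exceptional case), because $U(t)$ is continuous on each $\mathcal H^s$.

In the framework of [9], Proposition 1 and the two theorems give the following statement, with no spectral hypothesis.

**Corollary.** *Let $n\ge3$ and assume (M). For every $L$ satisfying (SR), $\mu_t$ converges to the Gaussian measure (2) in $\mathcal H^s$ for all $s<-n/2$. It converges in $\mathcal H$ if $L$ satisfies (NT). It also converges in $\mathcal H$, whatever the trapping, if the data have $\lfloor n/2\rfloor+1$ further derivatives in mean square.*

**Theorem 3 (sharpness).**

1. *Let $n\ge3$ be odd and $L=-\Delta$. There are data satisfying (S), with $\varphi(r)=0$ for large $r$, for which $\mu_t$ converges in no $\mathcal H^s$.*
2. *Let $L=-\Delta$ and assume (K). If (IR) fails, then $\mu_t$ converges in no $\mathcal H^s$. Thus (IR) is necessary and sufficient in this setting.*
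3. *Let $n\ge3$ and $p\ge0$. There are an operator $L$ equal to $-\Delta$ outside a ball and almost surely smooth Gaussian data satisfying (K), (IR) and (B$_p$), such that $\mu_\infty(\mathcal H^{p-n/2})=0$.*

Part 1 shows that [9, Theorem A] needs an additional hypothesis. The truncation at the start of Section 7 of that paper uses uniform integrability. Once this is added, that theorem's convergence to a Gaussian equilibrium is a special case of the Corollary.

Part 3 shows that the exponent in Theorem 2 is optimal, and that Theorem 1 fails under trapping. I do not claim that the exponent is optimal within the class (M).

### 1.4. Quoted results

**(F1) Scattering.** Under (SR), the wave operators for $(L,-\Delta)$ exist, are complete and obey the invariance principle, and $L$ has no singular continuous spectrum (Kuroda [14]). There are no positive eigenvalues (see Koch and Tataru [12]). There are no others, since $\langle Lf,f\rangle\ge c\|\nabla f\|_2^2$. Hence $W$ exists, is unitary on $L^2$, and satisfies $W\Lambda=\Lambda_0W$. No condition on the rays is needed.

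**(F2) Local energy decay** (Vainberg [18]; used in [9, 13]). Under (NT) with $n\ge3$, every $Y\in\mathcal H$ supported in $B_R$ satisfies
$$\|U(t)Y\|_R\le C_R(1+t)^{-3/2}\|Y\|_R,\qquad t\ge0.$$
The known rates are faster, and exponential for odd $n$.

**(F3) Martingale central limit theorem** (McLeish [15]). If a martingale difference array satisfies $E\max_mX_{j,m}^2\to0$ and $\sum_mX_{j,m}^2\to1$ in probability, then $\sum_mX_{j,m}\Rightarrow N(0,1)$.

**(F4) Covariance inequality** [11]. Suppose $\xi,\xi'$ are measurable with respect to $\mathcal F(A),\mathcal F(A')$ and $\operatorname{dist}(A,A')\ge r$. Then $|E\xi\xi'-E\xi E\xi'|\le16\|\xi\|_\infty\|\xi'\|_\infty\alpha(r)$.

We also use the usual approximation theorem for convergence in law [1, Theorem 3.2].

## 2. A central limit theorem for spreading test functions

This section proves Proposition 1 and the following result.

**Proposition 2.** *Let $f_j$ be $\mathbb R^2$-valued Schwartz functions such that*
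$$\sup_j\big(\|f_j\|_2+\|\hat f_j\|_\infty\big)<\infty,\qquad \|f_j\|_\infty\to0,\qquad E\langle Y_0,f_j\rangle^2\to V.$$
*Under (M) or (K), $\langle Y_0,f_j\rangle\Rightarrow N(0,V)$.*

By (1), $\|\langle Y_0,f\rangle\|_{L^2(\Omega)}\le C\|f\|_1$. After cutting off each $f_j$ far from the origin, we may therefore assume $f_j\in\mathcal D$.

### 2.1. A law of large numbers

**Lemma 1.** *Let $X_{j,m}=w_{j,m}^{1/2}\xi_{j,m}$, where for each $j$ the index $m$ runs over a finite subset of $\mathbb Z^n$, and the weights $w_{j,m}\ge0$ are deterministic. Suppose that:*

- *$\sum_mw_{j,m}\le A$ and $w_j:=\max_mw_{j,m}\to0$;*
- *the family of all $\xi_{j,m}^2$ is uniformly integrable;*
- *for each $M$, $\operatorname{Cov}(\xi_{j,m}^2\wedge M,\xi_{j,m'}^2\wedge M)\to0$ as $|m-m'|\to\infty$, uniformly in $j,m,m'$.*

*Then $E\big|\sum_m(X_{j,m}^2-EX_{j,m}^2)\big|\to0$ and $E\max_mX_{j,m}^2\to0$.*

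*Proof.* Let $\vartheta(M)=\sup E(\xi_{j,m}^2-M)_+$. Let $\beta_M(d)$ be the supremum of the absolute covariances over $|m-m'|_\infty>d$. Truncating at $M$ and estimating the variance gives
$$E\Big|\sum_m(X_{j,m}^2-EX_{j,m}^2)\Big|\le2A\vartheta(M)+\big(M^2(2d+1)^nAw_j+A^2\beta_M(d)\big)^{1/2}.$$
Also $E\max_mX_{j,m}^2\le Mw_j+A\vartheta(M)$. Let $j$, then $d$, then $M$ tend to infinity. ∎

### 2.2. The case (M)

The next lemma adapts two arguments of Bradley [3, 4] to fields that are stationary only to second order.

**Lemma 2.** *Assume (M). Let $g_1,\dots,g_N\in L^2(\mathbb R^n;\mathbb R^2)$ vanish outside bounded open sets at mutual distance at least $r$, and put $X_i=\langle Y_0,g_i\rangle$. If $\kappa:=2\pi\alpha(r)<1$, then*
$$\frac{1-\kappa}{1+\kappa}\sum EX_i^2\le E\Big(\sum X_i\Big)^2\le\frac{1+\kappa}{1-\kappa}\sum EX_i^2.$$

*Proof.* First let $\xi,\xi'$ be two such linear functionals, attached to sets $A,A'$, with variances $1$ and correlation $\rho$. We show that $|\rho|\le\kappa$.

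For each $J$, choose $z_1,\dots,z_J$ so that the sets $(A\cup A')+z_i$ are at mutual distance at least $d_J\ge r$, where $J\alpha(d_J)\to0$. Let $(\xi_i,\xi_i')$ be the translated functionals. They all have the same covariance matrix by (S), and their squares are uniformly integrable by (M).

By (F4), the characteristic function of $J^{-1/2}\sum_i(\xi_i,\xi_i')$ differs by at most $16J\alpha(d_J)$ from the one for independent summands. By Lindeberg's theorem, this vector converges in law to a pair $(G,G')$ of jointly Gaussian standard variables with correlation $\rho$.

The two coordinates depend on open sets at distance at least $r$. Hence
$$\frac{|\arcsin\rho|}{2\pi}=\Big|P(G>0,G'>0)-\frac14\Big|\le\alpha(r),$$
and $|\rho|\le\kappa$.

Now choose signs $\epsilon_i=\pm1$ and put $S_\pm=\sum_{\epsilon_i=\pm1}X_i$. By the first part, both $E(S_++S_-)^2$ and $E(S_+-S_-)^2$ lie between $1-\kappa$ and $1+\kappa$ times $ES_+^2+ES_-^2$. The average of $E(S_+-S_-)^2$ over all signs is $\sum EX_i^2$. The lemma follows. ∎

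**Proof of Proposition 1 under (M).** Let $Y_0^i$ be a component of $Y_0$, and let $\beta$ be a multi-index with $\int k^{2\beta}d\sigma^{ii}<\infty$. Take a smooth partition of unity $\chi_m=\chi(\cdot-m)$, $m\in\mathbb Z^n$, with $0\le\chi\in C_c^\infty$. By (1), for real $f\in C_c^\infty$,
$$E\langle Y_0^i,\partial^\beta(\chi_mf)\rangle^2\le C\|\chi_mf\|_1^2\le C\|\chi_mf\|_2^2.$$
Fix $r$ with $2\pi\alpha(r)\le1/2$. Divide $\mathbb Z^n$ into finitely many classes, within each of which the supports of the $\chi_m$ are more than $r+1$ apart. Applying Lemma 2 to each class gives
$$\int k^{2\beta}|\hat f|^2d\sigma^{ii}\le C\int|\hat f|^2dk.$$
The same follows for complex $f$, so $k^{2\beta}\sigma^{ii}\le C\,dk$. Use this for all $|\beta|\le p+1-i$. The off-diagonal entries of $\sigma$ are dominated by the diagonal ones. ∎

In particular, under (M),
$$E\langle Y_0,f\rangle^2\le C\|f\|_2^2. \tag{3}$$

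**Proof of Proposition 2 under (M).**

*Step 1: Bernstein blocks.* For an integer $\ell\ge1$, consider the cubes
$$Q_m=y+(\ell^2+\ell)m+(0,\ell^2)^n,\qquad m\in\mathbb Z^n.$$
They are at mutual distance at least $\ell$, and the complement of their union has density at most $n/\ell$. By averaging over $y$, we can choose $y=y(j,\ell)$ so that this complement carries at most the fraction $n/\ell$ of $\|f_j\|_2^2$. Put $X_m=\langle Y_0,1_{Q_m}f_j\rangle$. By (3),
$$E\Big(\langle Y_0,f_j\rangle-\sum_mX_m\Big)^2\le C/\ell. \tag{4}$$

Let $(X_m')$ be an independent copy of $(X_m)$. For fixed $\ell$, Lemma 1 applies to both $X_m$ and $X_m+X_m'$, with weights $\|1_{Q_m}f_j\|_2^2\le\ell^{2n}\|f_j\|_\infty^2$. Indeed, the normalised squares of the $X_m$ are at most $\int_{Q_m}|Y_0|^2$, which gives uniform integrability for both arrays. The covariance condition follows from (F4). For $X_m+X_m'$, apply (F4) to each copy in turn, using Fubini's theorem.

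Now let $\ell=\ell_j\to\infty$ so slowly that the conclusions of Lemma 1 persist for both arrays. Write $S_j=\sum_mX_m$ and $S_j'=\sum_mX_m'$. By (4), $S_j-\langle Y_0,f_j\rangle\to0$ in $L^2$. Lemma 2 then gives $\sum EX_m^2\to V$. Consequently, in probability,
$$\sum X_m^2\to V,\qquad \sum X_mX_m'\to0,\qquad \max|X_m|\to0. \tag{5}$$

*Step 2: a functional equation.* We use the idea behind the Kac–Bernstein characterisation of the normal law. Pass to a subsequence along which $S_j$ converges in law, and let $\Xi$ be the characteristic function of the limit. The $S_j$ are centred and bounded in $L^2$, so $\Xi$ is differentiable and $\Xi'(0)=0$.

For deterministic signs $\epsilon_m$, put $T_j=\sum\epsilon_mX_m$ and $T_j'=\sum\epsilon_mX_m'$. The variables $S_j+T_j$ and $S_j-T_j$ depend on two open sets at distance at least $\ell_j$. By (F4), for real $s,t$,
$$\Big|Ee^{is(S_j+T_j)+it(S_j-T_j)}-Ee^{is(S_j+T_j)+it(S_j'-T_j')}\Big|\le16\alpha(\ell_j).$$
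Averaging over all choices of signs gives
$$E\Big[e^{i(s+t)S_j}\prod_m\cos\big((s-t)X_m\big)\Big]-E\Big[e^{isS_j+itS_j'}\prod_m\cos(sX_m-tX_m')\Big]\to0.$$
The two products are bounded by $1$. By (5) they converge in probability to $e^{-V(s-t)^2/2}$ and $e^{-V(s^2+t^2)/2}$ respectively. Therefore
$$\Xi(s+t)e^{-V(s-t)^2/2}=\Xi(s)\Xi(t)e^{-V(s^2+t^2)/2}.$$
So $g(s)=\Xi(s)e^{Vs^2/2}$ satisfies $g(s+t)=g(s)g(t)$, with $g(0)=1$ and $g'(0)=0$. Hence $g\equiv1$, and every subsequential limit is $N(0,V)$. ∎

### 2.3. The case (K)

As in [2, 6, 16, 17], we use a martingale approximation whose error is small on average over frequencies. The bound on $\|\hat f_j\|_\infty$ makes this average control sufficient.

Fix $\ell$ and put $Q_m=\ell m+(0,\ell)^n$. Order $\mathbb Z^n$ lexicographically, and define
$$\mathcal P_m=\bigvee_{m'\prec m}\mathcal G(Q_{m'}),\qquad \mathcal P_m^+=\mathcal P_m\vee\mathcal G(Q_m),$$
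$$\tilde Y(x)=E[Y_0(x)\mid\mathcal P_m^+]-E[Y_0(x)\mid\mathcal P_m]\qquad(x\in Q_m).$$
We take a jointly measurable version of $\tilde Y$. The order is translation invariant, so $\tilde Y(x+\ell m)=\tilde Y(x)\circ\tau_{\ell m}$. For $f\in\mathcal D$, the finitely many nonzero variables $\langle\tilde Y,1_{Q_m}f\rangle$ are martingale differences in lexicographic order.

In this subsection, $\|\cdot\|$ is the norm of $L^2(\Omega)$. Since $\tilde Y(x)$ is an orthogonal projection of $Y_0(x)$, both $\|\tilde Y(x)\|$ and $\|Y_0(x)-\tilde Y(x)\|$ are at most $\|\zeta\|$. If $x$ is at distance more than $r$ from the boundary of its cube, then
$$\|Y_0(x)-\tilde Y(x)\|\le\big\|\zeta-E[\zeta\mid\mathcal G(B_r)]\big\|+\big\|E[\zeta\mid\mathcal G(\{|y|>r\})]\big\|.$$
By (K) and the martingale convergence theorems, the right side tends to $0$ as $r\to\infty$. Thus
$$\delta_\ell^2:=\ell^{-n}\int_{Q_0}\|Y_0(x)-\tilde Y(x)\|^2dx\to0\qquad(\ell\to\infty).$$

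Shift $Y_0-\tilde Y$ by an independent uniform point of $Q_0$. The result is a stationary field of mean square $\delta_\ell^2$. Its spectral representation gives
$$\ell^{-n}\int_{Q_0}\big\|\langle Y_0-\tilde Y,f(\cdot-y)\rangle\big\|^2dy\le\delta_\ell^2\|\hat f\|_\infty^2.$$
Hence every $f\in\mathcal D$ has a translate $f^\sharp$ such that
$$\|\langle Y_0-\tilde Y,f^\sharp\rangle\|\le\delta_\ell\|\hat f\|_\infty. \tag{6}$$
By stationarity, $\langle Y_0,f^\sharp\rangle$ and $\langle Y_0,f\rangle$ have the same law.

**Proof of Proposition 1 under (K).** Orthogonality of martingale differences and (6) give
$$\|\langle Y_0,f\rangle\|\le\ell^{n/2}\|\zeta\|\,\|f\|_2+\delta_\ell\|\hat f\|_\infty.$$
This extends to real Schwartz functions. Let $N=-N$ be a compact Lebesgue-null set. Take $f$ with only its $i$th component nonzero, and with that component of $\hat f$ smooth, even, compactly supported and between $1_N$ and $1$. We can make $\|f\|_2$ arbitrarily small. So $\sigma^{ii}(N)\le(2\pi)^n\delta_\ell^2$ for every $\ell$, and $\sigma^{ii}(N)=0$. By inner regularity, $\sigma$ is absolutely continuous. ∎

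**Proof of Proposition 2 under (K).** For $F,G\in L^2(\Omega)$,
$$\operatorname{Cov}(F,G\circ\tau_x)\to0\qquad(|x|\to\infty). \tag{7}$$
To see this, approximate $G$ by a $\mathcal G(B_r)$-measurable variable and use $E[F\mid\mathcal G(\{|y|>R\})]\to EF$. The convergence in (7) is uniform for $F,G$ in a compact subset of $L^2(\Omega)$.

Fix $\ell$ and put $X_{j,m}=\langle\tilde Y,1_{Q_m}f_j^\sharp\rangle$. We check the hypotheses of Lemma 1 with weights $\|1_{Q_m}f_j^\sharp\|_2^2\le\ell^n\|f_j\|_\infty^2$.

The normalised variables have the form $\langle\tilde Y,g\rangle\circ\tau_{\ell m}$, with $g$ in the unit ball of $L^2(Q_0;\mathbb R^2)$. Their squares are dominated by translates of the integrable variable $\int_{Q_0}|\tilde Y|^2$, so they are uniformly integrable. The unit ball is weakly sequentially compact. By dominated convergence, the set of variables $\langle\tilde Y,g\rangle^2\wedge M$ is then compact in $L^2(\Omega)$. So (7) gives the covariance condition.

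Put $\tilde S_j=\sum_mX_{j,m}$. Its variance $\sum_mEX_{j,m}^2$ is bounded. Apply Lemma 1 and (F3) along subsequences on which this variance converges; a zero limit is trivial. We obtain, for real $s$,
$$Ee^{is\tilde S_j}-e^{-s^2\|\tilde S_j\|^2/2}\to0.$$
By (6), $\|\tilde S_j-\langle Y_0,f_j^\sharp\rangle\|\le C\delta_\ell$, with $C$ independent of $j$ and $\ell$. Hence
$$\limsup_j\big|Ee^{is\langle Y_0,f_j\rangle}-e^{-s^2V/2}\big|\le2C|s|\delta_\ell.$$
Let $\ell\to\infty$. ∎

## 3. Asymptotically free test functions

For $\Psi=(\psi^0,\psi^1)\in\mathcal D$, let $\phi$ solve $\ddot\phi+L\phi=0$ with $\phi(0)=\psi^1$ and $\dot\phi(0)=\psi^0$. Finite speed of propagation and integration by parts give, as in [9, Lemma 5.1],
$$\langle Y(t),\Psi\rangle=\langle Y_0,\Phi_t\rangle,\qquad \Phi_t=(\dot\phi(t),\phi(t))\in\mathcal D. \tag{8}$$

Put $\omega=|k|^2q^{00}+q^{11}\in L^1$. Since $q\ge0$ and $q(-k)=\overline{q(k)}$, we have $\nu\ge0$ and $\nu(k)+\nu(-k)=2\omega(k)$. Write $\|F\|_q^2=(2\pi)^{-n}\int F^*qF\,dk$. For a scalar function $\gamma\in L^2(\omega\,dk)$, define
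$$G_t(k)=e^{it|k|}\gamma(k)b(k),\qquad (F_t\gamma)(k)=\tfrac12\big(G_t(k)+\overline{G_t(-k)}\big).$$
The functions $G_t(k)$ and $\overline{G_t(-k)}$ have the same $q$-norm. Hence, uniformly in $t$,
$$\|F_t\gamma\|_q^2\le(2\pi)^{-n}\int\nu|\gamma|^2dk\le C\int\omega|\gamma|^2dk. \tag{9}$$

**Proposition 3.** *Assume (M) or (K). Let $\Phi_t\in\mathcal D$ and $\gamma\in L^2(\omega\,dk)$ satisfy $\|\hat\Phi_t-F_t\gamma\|_q\to0$. Then*
$$\langle Y_0,\Phi_t\rangle\Rightarrow N(0,V(\gamma)),\qquad V(\gamma)=\frac1{2(2\pi)^n}\int\nu|\gamma|^2dk.$$

*Proof.* Let $\gamma'\in C_c^\infty(\mathbb R^n\setminus\{0\})$, and define real Schwartz functions $f_t$ by $\hat f_t=F_t\gamma'$. Then $\|f_t\|_2+\|\hat f_t\|_\infty$ is bounded. The standard stationary phase estimate for the free wave group gives $\|f_t\|_\infty=O(t^{-(n-1)/2})$.

Expand $E\langle Y_0,f_t\rangle^2=\|F_t\gamma'\|_q^2$. The two diagonal terms sum to $V(\gamma')$. The cross terms are integrals of $e^{\pm2it|k|}$ against fixed $L^1$ functions. They tend to zero by the Riemann–Lebesgue lemma in the radial variable. Proposition 2 therefore gives $\langle Y_0,f_t\rangle\Rightarrow N(0,V(\gamma'))$.

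By (1) and (9),
$$\limsup_{t\to\infty}E\langle Y_0,\Phi_t-f_t\rangle^2\le C\int\omega|\gamma-\gamma'|^2dk.$$
The functions $\gamma'$ are dense in $L^2(\omega\,dk)$, and $V$ is continuous on that space. The proposition follows. ∎

## 4. Proof of Theorem 1

### 4.1. Constant coefficients

Here $\hat\Phi_t=F_t\gamma$ exactly, with $\gamma=\hat\psi^1-i|k|^{-1}\hat\psi^0$. By (1) and (IR),
$$\int(1+|k|^{-2})\,\omega\,dk<\infty,$$
so $\gamma\in L^2(\omega\,dk)$. By (8) and Proposition 3, every $\langle U_0(t)Y_0,\Psi\rangle$ has a centred Gaussian limit. Measures on $\mathcal H$ are determined by the laws of these functionals, so it remains to prove relative compactness.

The spectral densities of $u(t)$ and $\dot u(t)$ are at most $2|k|^{-2}\omega$ and $2\omega$ respectively. Hence
$$\sup_tE\|U_0(t)Y_0\|_R^2\le C_R\int(1+|k|^{-2})\,\omega\,dk. \tag{10}$$
Let $\rho_\epsilon$ be a standard mollifier. By (10) and Rellich's theorem, the laws of $\rho_\epsilon*U_0(t)Y_0$ are tight in $\mathcal H$ for each fixed $\epsilon$. Applying (10) to $Y_0-\rho_\epsilon*Y_0$ gives
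$$\sup_tE\|U_0(t)Y_0-\rho_\epsilon*U_0(t)Y_0\|_R^2\le C_R\int|1-\hat\rho(\epsilon k)|^2(1+|k|^{-2})\,\omega\,dk.$$
The right side tends to $0$ as $\epsilon\to0$. So $\{\mu_t\}$ is uniformly approximated, in the Prokhorov metric, by relatively compact families. Since $\mathcal H$ is complete and separable, $\{\mu_t\}$ is relatively compact.

Thus $Y^f(t):=U_0(t)Y_0$ converges in law in $\mathcal H$ to a centred Gaussian element $Y_\infty^f$.

### 4.2. Coefficients satisfying (NT)

Choose $\chi\in C_c^\infty$ equal to $1$ near the supports of $a-I$ and $a_0$, and put
$$K(u,v)=(0,\,-2\nabla\chi\cdot\nabla u-u\Delta\chi).$$
Duhamel's formula for $Y(t)-(1-\chi)Y^f(t)$ reads
$$Y(t)=(1-\chi)Y^f(t)+U(t)(\chi Y_0)+\int_0^tU(s)KY^f(t-s)\,ds.$$
Define a continuous linear operator on $\mathcal H$ by
$$\Theta_T=(1-\chi)+\int_0^TU(s)KU_0(-s)\,ds.$$
Take $R$ with $\operatorname{supp}\chi\subset B_R$. Then $KY$ is supported in $B_R$, and $\|KY\|_R\le C\|Y\|_R$. By (F2) and (10),
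$$E\|Y(t)-\Theta_TY^f(t)\|_R\le C_RT^{-1/2}\qquad(t\ge T\ge1). \tag{11}$$

For fixed $T$, we have $\Theta_TY^f(t)\Rightarrow\Theta_TY_\infty^f$ in $\mathcal H$. The law of $Y_\infty^f$ is $U_0$-invariant and inherits the bound (10). So (F2) shows that $\Theta_TY_\infty^f$ is Cauchy in mean, in every seminorm, as $T\to\infty$. Its limit is centred Gaussian. By (11), $Y(t)$ converges in law to this limit. ∎

## 5. Proof of Theorem 2

Estimate (F2) fails under trapping. However, (B$_p$) makes the covariance a bounded form on $L^2$, so ordinary $L^2$ scattering theory can replace local energy decay.

Elliptic regularity, interpolation and duality give
$$\|\langle\Lambda\rangle^rf\|_2\asymp\|f\|_{H^r}\qquad(r\in\mathbb R). \tag{12}$$

**Lemma 3.** *Let $\psi\in C_c^\infty(B_R)$, with $\int\psi=0$ in the exceptional case. Then $\psi$ lies in the range of $\Lambda$, and*
$$\|\langle\Lambda\rangle^{-p}\Lambda^{-1}\psi\|_2\le C_{R,p}\|\psi\|_{H^{-p-1}}.$$

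*Proof.* Let $\Pi=1_{[0,1]}(\Lambda)$. The contribution of $(1-\Pi)\psi$ is bounded using (12).

Let $w=\Pi w$. Outside the exceptional case,
$$\|w\|_{L^2(B_{R+2})}\le C_R\|\Lambda w\|_2.$$
For $n\ge3$ this is Hardy's inequality. For $n=2$ it follows from $\int a_0|w|^2\le\|\Lambda w\|_2^2$ and Poincaré's inequality on a large ball meeting $\{a_0>0\}$.

Also $\|L^mw\|_2\le\|\Lambda w\|_2$ for $m\ge1$. Interior elliptic regularity gives $\|w\|_{H^{2m}(B_{R+1})}\le C\|\Lambda w\|_2$. Taking $2m\ge p+1$, we obtain
$$|\langle\Pi\psi,w\rangle|=|\langle\psi,w\rangle|\le C\|\psi\|_{H^{-p-1}}\|\Lambda w\|_2.$$
In the exceptional case the same bound follows after subtracting from $w$ its mean on $B_{R+2}$. This is allowed because $L1=0$ and $\int\psi=0$.

By the Riesz representation theorem, $\Pi\psi=\Lambda z$ with $\|z\|_2\le C\|\psi\|_{H^{-p-1}}$. ∎

In the exceptional case, testing $u-\langle u,\theta\rangle$ against $\psi^0$ is the same as testing $u$ against $\psi^0-\theta\int\psi^0$. This substitution is bounded in $H^{-p-1}$ on functions supported in a fixed ball. So the following argument covers both cases.

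*Convergence of linear functionals.* By Lemma 3, $h=\psi^1-i\Lambda^{-1}\psi^0$ belongs to the domain of $\Lambda$. The test function in (8) is
$$\Phi_t=\operatorname{Re}\big(ie^{it\Lambda}\Lambda h,\ e^{it\Lambda}h\big).$$
By (F1), $e^{it\Lambda}f-e^{it\Lambda_0}Wf\to0$ in $L^2$ for $f=h$ and for $f=\Lambda h$, and $W\Lambda h=\Lambda_0Wh$. With $\gamma=\widehat{Wh}$, it follows that $\|\hat\Phi_t-F_t\gamma\|_2\to0$.

Both $q$ and $\omega$ are bounded by (B$_p$), so Proposition 3 applies. It shows that $\langle Y(t),\Psi\rangle$ converges to the centred normal law with variance (2).

*Tightness.* Let $\Psi$ be supported in $B_R$. By (8), (B$_p$), (12) and Lemma 3, uniformly in $t$,
$$\begin{aligned}
E\langle Y(t),\Psi\rangle^2&\le C\big(\|\dot\phi(t)\|_{H^{-p-1}}^2+\|\phi(t)\|_{H^{-p}}^2\big)\\
&\le C\|\langle\Lambda\rangle^{-p}h\|_2^2\\
&\le C_R\big(\|\psi^0\|_{H^{-p-1}}^2+\|\psi^1\|_{H^{-p}}^2\big).
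\end{aligned}$$
For real $\chi\in C_c^\infty$, apply this to the real and imaginary parts of $\chi(x)e^{-ik\cdot x}$. We get
$$\langle k\rangle^2E|\widehat{\chi u(t)}(k)|^2+E|\widehat{\chi\dot u(t)}(k)|^2\le C_\chi\langle k\rangle^{-2p}.$$
Integration in $k$ gives
$$\sup_tE\|\chi Y(t)\|^2_{H^{1+s'}\oplus H^{s'}}<\infty\qquad\text{for every } s'<p-n/2.$$
Choose $s'\in(s,p-n/2)$. Rellich's theorem gives tightness in $\mathcal H^s$, and the first part of the proof identifies every limit point. ∎

## 6. Proof of Theorem 3

### 6.1. Uniform integrability cannot be omitted

Fix a real function $0\ne\theta\in C_c^\infty(B_1)$. Let $\lambda(y)=1$ if $4^j\le|y|<2\cdot4^j$ for some $j\ge0$, and let $\lambda(y)=e^{-|y|}$ otherwise. Take a Poisson process $\mathcal X$ of intensity $\lambda$, with independent symmetric signs $\epsilon_y$. Put
$$u_0=0,\qquad v_0(x)=\sum_{y\in\mathcal X}\epsilon_y\,\lambda(y)^{-1/2}\,\theta(x-y).$$
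The sum is locally finite and centred. The intensity cancels in the covariance:
$$Ev_0(x)v_0(x')=\int\theta(x-y)\theta(x'-y)\,dy.$$
So (S) holds, and $\varphi(r)=0$ for $r>2$. All hypotheses of [9, Theorem A] are satisfied.

By the strong Huygens principle, $\langle\dot u(t),\theta\rangle$ depends only on the marked points in the shell $\big||y|-t\big|\le2$. We compare two sequences of times.

- For $t=3\cdot4^j$, the expected number of points in the shell is $O(t^{n-1}e^{-t})$. So $\langle\dot u(t),\theta\rangle\to0$ in probability.
- For $t=\frac32\cdot4^j$ with $j$ large, the variable has the same law as in the stationary model $\lambda\equiv1$. That model satisfies (M). By Section 4.1 the limit is normal, with variance $\frac12(2\pi)^{-n}\int|\hat\theta|^4dk>0$.

Hence $\mu_t$ does not converge. ∎

### 6.2. Necessity of (IR)

Fix a real $\psi\in C_c^\infty$ with $\int\psi=1$, and put $\psi_z=\psi-\psi(\cdot-z)$. The function $|k|^{-1}\hat\psi_z$ is bounded, so it lies in $L^2(\omega\,dk)$. By Proposition 3, $\langle u(t),\psi_z\rangle\Rightarrow N(0,V_z)$, where
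$$V_z=(2\pi)^{-n}\int(1-\cos k\cdot z)\,|k|^{-2}\,\omega\,|\hat\psi|^2dk.$$
For each $\epsilon>0$, the Riemann–Lebesgue lemma gives
$$\liminf_{|z|\to\infty}V_z\ge(2\pi)^{-n}\int_{|k|>\epsilon}|k|^{-2}\,\omega\,|\hat\psi|^2dk.$$
If (IR) fails, it follows that $V_z\to\infty$.

Suppose $\langle u(t),\psi\rangle$ converged in law. By stationarity, each $\langle u(t),\psi(\cdot-z)\rangle$ would converge to the same law. The limits $N(0,V_z)$ of the differences would then form a tight family. This contradicts $V_z\to\infty$. ∎

### 6.3. Trapping makes smooth data rough

We concentrate the initial spectrum on very thin shells around the frequencies of trapped modes.

*The operator.* Let $a_0=0$ and $a=c(|x|)I$, where $c$ is smooth, positive, and equal to $1$ near $0$ and on $[7,\infty)$. On $[1,6]$ take $c(r)=r^2d(r)$, where $d\ge1$, $d=1$ on $[3,4]$, and $d=3$ on $[1,2]\cup[5,6]$.

Let $L_D$ be the Dirichlet realisation of $L$ on $\mathcal A=\{1<|x|<6\}$. On products of $f(r)$ with a normalised spherical harmonic of degree $l$, its quadratic form is
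$$\int_1^6\big(c|f'|^2+\kappa_l\,d\,|f|^2\big)r^{n-1}dr,\qquad \kappa_l=l(l+n-2).$$
Apply the min–max principle to the span of the functions $1_{[3,4]}(r)\sin(m\pi(r-3))$, $1\le m\le c_1l$, with $c_1>0$ small. This gives at least $\lfloor c_1l\rfloor$ radial eigenvalues in $[\kappa_l,2\kappa_l]$.

The space of spherical harmonics of degree $l$ has dimension $\asymp l^{n-2}$. So, for each large $l$, we can select real eigenfunctions $\phi_j$, $j\in J_l$, of angular degree $l$, with
$$|J_l|\asymp l^{n-1},\qquad L_D\phi_j=\lambda_j^2\phi_j,\qquad \lambda_j^2\in[\kappa_l,2\kappa_l].$$
We take all these functions to be orthonormal.

*Quasimodes.* Let $\chi_1$ be a smooth radial function on $\overline{\mathcal A}$, supported where $|x|\in[1,2]\cup[5,6]$. Testing the eigenvalue equation against $\chi_1^2\phi_j$ gives
$$\int c|\nabla(\chi_1\phi_j)|^2-\lambda_j^2\int\chi_1^2\phi_j^2=\int c|\nabla\chi_1|^2\phi_j^2.$$
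The first integral is at least $3\kappa_l\|\chi_1\phi_j\|_2^2$, and $\lambda_j^2\le2\kappa_l$. Therefore
$$\kappa_l\|\chi_1\phi_j\|_2^2\le\frac13\int c|\nabla(\chi_1\phi_j)|^2\le\int c|\nabla\chi_1|^2\phi_j^2.$$
Iterate this with nested cutoffs. It follows that, for every $N$, the $H^1$ norm of $\phi_j$ on $\{|x|\in[1,\frac32]\cup[\frac{11}2,6]\}$ is $O(l^{-N})$.

Choose a real $\chi\in C_c^\infty(\mathcal A)$ equal to $1$ for $\frac32\le|x|\le\frac{11}2$, and put $\psi_j=\chi\phi_j$. Then $\|\psi_j\|_2\to1$ as $l\to\infty$, and for every $N$,
$$\epsilon_j:=\|(\Lambda-\lambda_j)\psi_j\|_2\le\lambda_j^{-1}\|[L,\chi]\phi_j\|_2=O(l^{-N}).$$
Put $I_j=[\lambda_j-2\epsilon_j,\lambda_j+2\epsilon_j]$. By the spectral theorem, for large $l$,
$$\|1_{I_j}(\Lambda)\psi_j\|_2^2\ge\|\psi_j\|_2^2-\tfrac14\ge\tfrac12. \tag{13}$$
Discard finitely many $l$, so that (13) holds and $I_j\subset[1,\infty)$ for all remaining $j$.

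*The data.* Let $\Sigma=\bigcup_jI_j$. Take $u_0=0$, and let $v_0$ be the centred stationary Gaussian field with spectral density
$$q^{11}(k)=\langle k\rangle^{-2p}1_\Sigma(|k|).$$
The widths $\epsilon_j$ decay faster than any power of $l$, so all moments of $q^{11}$ are finite. Hence $v_0$ is almost surely smooth. It is the convolution of white noise with an $L^2$ function, so (K) holds. Conditions (IR) and (B$_p$) are immediate.

*The limit.* Let $v_\infty$ be the velocity component under $\mu_\infty$. Formula (2), the identity $W\Lambda=\Lambda_0W$ and (13) give, for $j\in J_l$,
$$E\langle v_\infty,\psi_j\rangle^2=\tfrac12\|\langle\Lambda\rangle^{-p}1_\Sigma(\Lambda)\psi_j\|_2^2\ge c_2\,l^{-2p}.$$
With $s=p-n/2$, it follows that
$$E\sum_j\lambda_j^{2s}\langle\chi v_\infty,\phi_j\rangle^2\ge c_3\sum_ll^{n-1}\,l^{2s-2p}=c_3\sum_l\frac1l=\infty.$$
A sum of squares of jointly Gaussian centred variables with infinite expectation is almost surely infinite, by the Gaussian zero–one law and Fernique's theorem.

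On the other hand, for every real $s$,
$$\sum_j\lambda_j^{2s}\langle\chi v,\phi_j\rangle^2\le C\|v\|_{H^s}^2.$$
For even integers $s\ge0$, this holds because $\chi v$ lies in the domain of $L_D^{s/2}$. For negative even integers it follows from interior regularity and duality. The remaining cases follow by interpolation.

The sum is therefore finite for every $v\in H^s_{\rm loc}$. Hence $v_\infty\notin H^{p-n/2}_{\rm loc}$ almost surely. ∎
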